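\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\title{A Banach lattice algebra whose product extends to its Dedekind
completion if and only if the continuum hypothesis holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an explicit separable commutative Banach lattice algebra whose
product has a positive associative bilinear extension to the Dedekind
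completion if and only if the continuum hypothesis holds. Any
\(\Sigma^2_1\) statement can take the place of the continuum hypothesis.
This determines the exact complexity of the extension problem of Huijsmans
and Wickstead for separable algebras, and shows that it has no projective
criterion. We also give a \(d\)-algebra whose product extends if and only
if the continuum hypothesis fails. In contrast, every Archimedean
lattice-ordered algebra embeds in a Dedekind complete one that satisfies
the same identities.
\end{abstract}

\section{Introduction}

Huijsmans \cite[Section 7]{Huijsmans1991} and Wickstead
\cite[Question 4.1]{Wickstead2017} asked whether multiplication passes to
the Dedekind completion, for Archimedean lattice-ordered algebras and for
Banach lattice algebras, respectively. Ben Amor \cite{BenAmor2026} recently
showed that this can fail. It remains to say when the product does extend.
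We prove that the usual axioms of set theory (ZFC) cannot decide this, even
for one explicit separable commutative algebra.

We work over the real field and follow \cite{AB2006} for vector lattices.
A \emph{product} on a vector lattice \(A\) is a positive associative
bilinear map \(A\times A\to A\). It makes \(A\) a lattice-ordered algebra,
and a \(d\)-algebra if it satisfies \(|a*b|=|a|*|b|\); see \cite{BH1990}.
A Banach lattice algebra is a Banach lattice with a product for which the
norm is submultiplicative. We say that a product \emph{extends} if it is
the restriction of a product on the Dedekind completion \(A^\delta\). The
lattice of convergent sequences is denoted by \(c\), and \(c^k\) carries
the supremum norm. Its Dedekind completion is \((\ell^\infty)^k\). We write
CH for the continuum hypothesis.

\begin{theorem}\label{thm:CH}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] There is a commutative Banach lattice algebra, with
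underlying lattice \(c^k\) for some \(k\), whose product extends if and
only if CH holds.
\item[\textup{(b)}] There is a Banach lattice \(d\)-algebra with a strong
order unit whose product extends if and only if CH fails.
\end{enumerate}
\end{theorem}

Both algebras have explicit definitions that do not refer to CH, and both
equivalences are proved in ZFC. The product in (a) is built from finitely
many computable rational matrices and the ordinary limit on \(c\). By the
theorems of G\"odel and Cohen \cite{Jech2003}, neither extension problem
can be decided in ZFC, if ZFC is consistent.

Part (a) is one case of a general result. A statement is \(\Sigma^2_1\) if
it asserts the existence of a set of reals with a property expressed by
quantifying over reals. The statement that a given product on \(c^k\)
extends has this form, since the graph of an extension can be coded by a
set of reals. We prove the converse: every such statement is an extension
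problem.

\begin{theorem}\label{thm:main}
Let \(\varphi(r)\) be a \(\Sigma^2_1\) formula, where \(r\) ranges over
\(\{0,1\}^\N\). There are an integer \(k\) and commutative Banach lattice
algebra products \(*_r\) on \(c^k\) such that the following are equivalent
for each \(r\):
\begin{enumerate}
\item[\textup{(i)}] \(\varphi(r)\) holds;
\item[\textup{(ii)}] \(*_r\) extends to a commutative product on
\((\ell^\infty)^k\);
\item[\textup{(iii)}] \(*_r\) extends to a product on \((\ell^\infty)^k\).
\end{enumerate}
All products of four elements are zero, and \(r\mapsto a*_rb\) is norm
continuous for all \(a,b\in c^k\).
\end{theorem}

It follows that, for suitable \(k\), the products on \(c^k\) that extend
form a \(\Sigma^2_1\)-complete set (Corollary~\ref{cor:complete}). This set
is not Borel, and not even projective. So one cannot characterize extension
by a criterion that quantifies only over elements, sequences and bounded
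operators of the algebra.

The difficulty disappears if we allow a Dedekind complete lattice larger
than \(A^\delta\). By an \emph{identity} of \(A\) we mean an equation,
valid for all values of its variables, between expressions built from
variables and elements of \(A\) by the linear operations, the lattice
operations and the product.

\begin{theorem}\label{thm:embed}
Every Archimedean lattice-ordered algebra \(A\) is a majorizing vector
sublattice and a subalgebra of a Dedekind complete lattice-ordered algebra
\(\widetilde A\) that satisfies all identities of \(A\) and has separately
order continuous multiplication. If \(A\) is a Banach lattice algebra, then
so is \(\widetilde A\), for a norm extending that of \(A\).
\end{theorem}

Products of Archimedean almost \(f\)-algebras extend, by a theorem of
Buskes and van Rooij \cite{BvR2000}. So do those of commutative Archimedean
\(d\)-algebras; see Toumi \cite[Corollary 3.3]{Toumi2013}. Thus the algebra
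in Theorem~\ref{thm:CH}(b) cannot be commutative. Ben Amor's
counterexample \cite{BenAmor2026} is a noncommutative \(d\)-algebra of
matrices, defined by row and column limits. Toumi \cite{Toumi2026} then
gave a version on \(C([0,1]^2)\). In both papers, positivity alone forces
two different values for one triple product.

Our proof of Theorem~\ref{thm:CH}(b) combines Ben Amor's row and column
test with Sierpi\'nski's decomposition of the plane \cite{Sierpinski1934}.
Theorem~\ref{thm:main} needs a different method. We turn equations between
arbitrary maps of the Cantor set into equations between operators on
\(\ell^\infty\), and then turn these into the associative law. The classical
independence result for Banach algebras concerns discontinuous
homomorphisms from \(C[0,1]\); see \cite{DalesWoodin1987}. The extensions
considered here are positive, and hence norm continuous.

Theorem~\ref{thm:embed} uses the product of Arens \cite{Arens1951}, with
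\(A^\delta\) in place of the scalars. On the ordinary order bidual, this
product was studied by Huijsmans and de Pagter \cite{HdP1984}, and by
Bernau and Huijsmans \cite{BH1995} for almost \(f\)-algebras and
\(d\)-algebras. Our version covers all identities and does not need a
separating order dual. By a result of Mu\~noz-Lahoz \cite{Munoz2026}, one
cannot always use an algebra of regular operators as the Dedekind complete
extension.

\section{The construction}

\subsection{Equations on the Cantor set}

Let \(\N=\{1,2,\ldots\}\) and \(K=\{0,1\}^\N\). We write \(\one\) for a
constant function or sequence with value \(1\), and identify \(K^n\) and
\(K^\N\) with \(K\) by rearranging coordinates. A \emph{term} is built from
variables by applying given continuous maps \(K^n\to K\), where \(n\geq0\).
A \emph{\(\Sigma^2_1\) formula} has the form
\[
 \varphi(r):\qquad\text{there is }\mathcal X\subset K
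 \text{ such that }\psi(\mathcal X,r),
\]
where \(\psi\) is built from formulas \(s=t\) and \(s\in\mathcal X\), with
\(s,t\) terms, by connectives and quantifiers over \(K\).

This includes the usual definition, which also allows integer variables.
Indeed, every closed subset of \(K^n\) is the zero set of a continuous map
into \(K\): list the indicators of clopen sets whose union is its
complement. Code an integer \(n\) by the \(n\)th unit vector. The codes are
the nonzero points of a closed set. On the codes, the arithmetic relations
and the relation \(x(n)=1\) are restrictions of closed relations.

\paragraph{The continuum hypothesis.}
Following Sierpi\'nski \cite{Sierpinski1934}, consider the statement that
there is a relation \(\preceq\) on \(K\) with
\begin{equation}\label{eq:CH}
 \forall x,y\ (x\preceq y\text{ or }y\preceq x),\qquad
 \forall y\ \exists z\in K^\N\ \forall x\
 (x\preceq y\Rightarrow\exists n\ x=z_n).
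\end{equation}
This is \(\Sigma^2_1\). Under CH, a well-ordering of type \(\omega_1\)
satisfies it. Conversely, suppose that \eqref{eq:CH} holds and
\(|K|>\aleph_1\). Take \(Y\subset K\) of size \(\aleph_1\). At most
\(\aleph_1\) points precede members of \(Y\), so some \(x\) precedes none
of them. Then all members of \(Y\) precede \(x\), a contradiction. Thus the
statement is equivalent to CH.

\begin{lemma}\label{lem:maps}
For every \(\Sigma^2_1\) formula \(\varphi(r)\) there is a finite list of
equations
\[
 F_i\circ F_j=F_l
\]
between maps \(K\to K\) that has a solution if and only if \(\varphi(r)\)
holds. Some of the maps are given continuous maps independent of \(r\), one
is the constant map with value \(r\), and the others are unknown arbitrary
maps.
\end{lemma}

\begin{proof}
Replace \(s\in\mathcal X\) by \(F(s)=0\), with \(F\) unknown. Move all
quantifiers over \(K\) to the front, and replace each existential variable
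by an unknown function of the preceding universal variables. By the axiom
of choice, \(\varphi(r)\) now says that there are finitely many functions
for which a Boolean combination \(\theta\) of equalities holds identically.

Add an unknown \(\zeta:K\to K\) and the identities \(\zeta(0)=0\) and
\(g(x,\zeta(x))=0\), where \(g(x,z)=(x(i)(1-z(j)))_{i,j}\). They say exactly
that \(\zeta(0)=0\) and \(\zeta(x)=\one\) for \(x\neq0\). The truth value of
\(s=t\) is then \(\one-\zeta(|s-t|)\). The coordinatewise Boolean operations
are continuous, so \(\theta\) becomes a single equality. We are left with
finitely many identities \(s=t\) in variables \(x_1,\ldots,x_n\).

For each subterm \(s\), introduce an unknown \(F_s:K=K^n\to K\). If \(s\) is
a variable or a constant, such as \(r\), require \(F_s\) to be the
corresponding projection or constant map. If \(s=G(s_1,\ldots,s_m)\), with
\(G\) given or unknown, add an unknown \(H:K\to K^m=K\) and require
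\[
 \pi_j\circ H=F_{s_j}\quad(1\leq j\leq m),\qquad G\circ H=F_s,
\]
where the \(\pi_j\) are the projections. These equations force \(F_s\) to be
the function defined by \(s\). Finally, replace each identity \(s=t\) by
\(\id\circ F_s=F_t\).
\end{proof}

\subsection{Point masses}

Let \(I\) be the countable set of continuous functions \(K\to\{-1,1\}\). It
is closed under multiplication. Its convex hull is the unit ball of the
space of locally constant functions, which is dense in \(C(K)\). Hence, for
a finite signed Borel measure \(\mu\) on \(K\), the vector
\[
 \widehat\mu=\Bigl(\int f\,d\mu\Bigr)_{f\in I}\in\ell^\infty(I)
\]
has norm \(\norm\mu\). For \(x\in K\), put \(\delta_x=(f(x))_{f\in I}\), and
let \(M\) be the closed linear span of these vectors.

Let \(\mathcal R\) be the countable set of finitely supported rational
families \(a=(a_f)_{f\in I}\) with \(\sum a_ff=0\) and \(\sum|a_f|\leq1\).
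Define contractions \(L:\ell^\infty(I)\to\ell^\infty(\mathcal R)\) and
\(\Delta:\ell^\infty(I)\to\ell^\infty(I\times I)\) by
\[
 (Ly)(a)=\sum_f a_f\,y(f),\qquad(\Delta y)(f,g)=y(fg).
\]
We also write \((y\otimes z)(f,g)=y(f)z(g)\).

The second part of the next lemma is a quantitative form of the classical
fact that \(f\mapsto f\mu\) is a compact operator on \(C(K)\) only when
\(\mu\) is purely atomic.

\begin{lemma}\label{lem:points}
Let \(y\in\ell^\infty(I)\).
\begin{enumerate}
\item[\textup{(a)}] We have \(y=\delta_x\) for some \(x\in K\) if and only if
\(Ly=0\), \(\Delta y=y\otimes y\) and \(y(\one)=1\).
\item[\textup{(b)}] If \(t\) is a finite sum of tensors \(z\otimes z'\) with
\(z,z'\in\ell^\infty(I)\), then
\[
 \operatorname{dist}(y,M)\leq5\max\{\norm{Ly},\norm{\Delta y-t}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a measure \(\mu\) with
\begin{equation}\label{eq:near}
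 \norm{y-\widehat\mu}\leq\norm{Ly}.
\end{equation}
View \(y\) as a functional on \(\ell^1(I)\), and restrict it to the finitely
supported real families with \(\sum a_ff=0\). On each finite support this
condition is a finite system of rational linear equations. So
\(\mathcal R\) is dense in the unit ball of this subspace, and the
restriction has norm \(\norm{Ly}\). Extend it to \(y_0\in\ell^\infty(I)\) of
the same norm. Then
\[
 \sum a_ff\longmapsto\sum a_f\,(y-y_0)(f)
\]
is well defined on the locally constant functions and bounded on the convex
hull of \(I\). It is therefore given by a measure \(\mu\), and
\(\widehat\mu=y-y_0\). This proves \eqref{eq:near}.

(a) The vectors \(\delta_x\) satisfy the three conditions. Conversely,
these conditions give \(y=\widehat\mu\), where \(\mu\) is unital and
multiplicative on the span of \(I\), and hence on \(C(K)\). Such a measure
is a point mass.

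(b) Let \(\varepsilon\) be the maximum on the right. By \eqref{eq:near},
\(\norm{\Delta\widehat\mu-t}\leq2\varepsilon\). Row \(f\) of
\(\Delta\widehat\mu\) is \(\widehat{f\mu}\), while the rows of \(t\) form a
bounded subset of a finite-dimensional space. Thus every sequence \((f_n)\)
in \(I\) satisfies
\begin{equation}\label{eq:rows}
 \inf_{n\neq m}\int|f_n-f_m|\,d|\mu|\leq4\varepsilon.
\end{equation}
Write \(\mu=\mu_a+\mu_c\), with \(\mu_a\) purely atomic and \(\mu_c\)
atomless. Repeated halving of \(|\mu_c|\) gives Borel functions
\(h_n:K\to\{-1,1\}\) with
\[
 \int|h_n-h_m|\,d|\mu_c|=\norm{\mu_c}\qquad(n\neq m).
\]
By regularity, each \(h_n\) lies in the \(L^1(|\mu_c|)\)-closure of \(I\).
Hence \eqref{eq:rows} gives \(\norm{\mu_c}\leq4\varepsilon\). Finally,
\(\widehat{\mu_a}\in M\) and \(\norm{y-\widehat{\mu_a}}\leq5\varepsilon\).
\end{proof}

We can now replace a condition on all points of \(K\) by two operator
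equations. Recall that a bounded operator from a subspace of a normed space
into \(\ell^\infty\) has an extension of the same norm. This follows by
applying the Hahn--Banach theorem to each coordinate.

\begin{lemma}\label{lem:test}
Let \(W:\ell^\infty(I)\to\ell^\infty\) be a bounded operator. If there are
bounded operators \(\Phi,\Psi\) with
\begin{equation}\label{eq:test}
 W=10(\Phi L+\Psi\Delta),\qquad
 \Psi(y\otimes y)=0\quad(y\in\ell^\infty(I)),
\end{equation}
then \(W\delta_x=0\) for all \(x\in K\). Conversely, if \(\norm W\leq2\) and
\(W\delta_x=0\) for all \(x\), then \eqref{eq:test} holds for some
contractions \(\Phi,\Psi\).
\end{lemma}

\begin{proof}
The first assertion follows from \(L\delta_x=0\) and
\(\Delta\delta_x=\delta_x\otimes\delta_x\). For the second, let \(t\) range
over finite sums of tensors. Since \(W\) vanishes on \(M\),
Lemma~\ref{lem:points}(b) shows that
\[
 (Ly,\Delta y-t)\longmapsto\tfrac1{10}Wy
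\]
is a well-defined linear contraction on a subspace of
\(\ell^\infty(\mathcal R)\oplus_\infty\ell^\infty(I\times I)\). Extend it to
a contraction on the whole sum, and let \(\Phi,\Psi\) be its restrictions to
the two summands. Taking \(t=0\) gives the first equation. Taking \(y=0\)
gives \(\Psi t=0\), and hence the second.
\end{proof}

\subsection{Equations between bounded operators}

Fix enumerations of \(I\) and \(\mathcal R\), and a bijection
\(n\mapsto(n',n'')\) from \(\N\) onto \(\N\times\N\). All the spaces above
are now \(\ell^\infty\), and \((y\otimes z)_n=y_{n'}z_{n''}\).

Call an operator on \(\ell^\infty\) \emph{elementary} if it is given by a
rational matrix whose rows have finite support and \(\ell^1\)-norm at most
\(1\). Examples are \(L\), \(\Delta\) and all composition operators. A
\emph{bounded system} consists of finitely many unknown operators \(U_i\) on
\(\ell^\infty\), finitely many given elementary operators \(T_j\), and
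finitely many conditions of the forms
\[
 h(U,T)=0\qquad\text{and}\qquad
 U_i(y\otimes y)=0\quad(y\in\ell^\infty).
\]
Here \(h\) is a real polynomial in noncommuting variables.

\begin{lemma}\label{lem:bounded}
For every \(\Sigma^2_1\) formula \(\varphi(r)\) there is a bounded system
with the following properties. If \(\varphi(r)\) holds, it has a solution
in contractions. If it has a solution in bounded operators, then
\(\varphi(r)\) holds. The parameter \(r\) enters through just one elementary
operator, each row of which is a locally constant function of \(r\).
\end{lemma}

\begin{proof}
Write \(W_1\approx W_2\) as an abbreviation for \eqref{eq:test} with
\(W=W_1-W_2\) and two new unknowns \(\Phi,\Psi\). By Lemma~\ref{lem:test},
this implies that \(W_1\) and \(W_2\) agree on every \(\delta_x\). If
\(W_1,W_2\) are contractions that agree on every \(\delta_x\), it can be
satisfied by contractions \(\Phi,\Psi\).

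Take the equations of Lemma~\ref{lem:maps}. For a given map \(F_i\), let
\(U_i\) be the given elementary operator
\[
 (U_iy)(f)=y(f\circ F_i).
\]
Then \(U_i\delta_x=\delta_{F_i(x)}\). For the constant map \(r\), row \(f\)
depends only on \(f(r)\), so it is locally constant in \(r\).

We need four more elementary operators. Put \(Ey=y(\one)\one\). For
\(t\in\ell^\infty(\N\times\N)\), let \(\rho t\) be its first row, let
\(\sigma t\) be \(t\) with its first row deleted, and let \(\tau t\) be its
transpose. For each unknown map \(F_i\), introduce unknown operators
\(U_i,V_i\) and require
\begin{gather}
 \rho V_i=U_i\rho,\qquad\sigma V_i=V_i\sigma,\label{eq:rowwise}\\
 LU_i\approx0,\qquad
 \Delta U_i\approx\tau V_i\tau V_i\Delta,\qquad
 EU_i\approx E.\label{eq:dirac}
\end{gather}
For each equation \(F_i\circ F_j=F_l\), require
\begin{equation}\label{eq:compose}
 U_iU_j\approx U_l.
\end{equation}
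Row \(n\) of \(t\) is \(\rho\sigma^{n-1}t\). Thus \eqref{eq:rowwise} says
exactly that \(V_i\) applies \(U_i\) to every row. In that case
\(V_i(y\otimes z)=y\otimes U_iz\), and so
\begin{equation}\label{eq:square}
 \tau V_i\tau V_i\Delta\delta_x=U_i\delta_x\otimes U_i\delta_x.
\end{equation}

Suppose that the system has a bounded solution. By \eqref{eq:dirac},
\eqref{eq:square} and Lemma~\ref{lem:points}(a), each \(U_i\delta_x\) equals
\(\delta_{F_i(x)}\) for a unique point \(F_i(x)\). By \eqref{eq:compose},
these maps solve the equations of Lemma~\ref{lem:maps}. Hence
\(\varphi(r)\) holds.

Conversely, let maps \(F_i\) solve those equations. For finite sums over
distinct points we have \(\norm{\sum a_x\delta_x}=\sum|a_x|\). So, for each
unknown \(F_i\), the rule \(\delta_x\mapsto\delta_{F_i(x)}\) defines a linear
contraction on \(M\). Extend it to a contraction \(U_i\) on
\(\ell^\infty\), and let \(V_i\) apply \(U_i\) to every row. The two sides
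of each condition in \eqref{eq:dirac} and \eqref{eq:compose} are then
contractions that agree on every \(\delta_x\). Lemma~\ref{lem:test}
supplies the remaining unknowns.
\end{proof}

\subsection{Positive operators on convergent sequences}

Call a linear or bilinear map on \(\ell^\infty\) \emph{finitary} if each
coordinate of its value depends on only finitely many coordinates of its
arguments.

\begin{lemma}\label{lem:unique}
A positive finitary linear or bilinear map on \(\ell^\infty\) is the only
positive linear or bilinear extension of its restriction to \(c\).
\end{lemma}

\begin{proof}
Fix an output coordinate. Let \(\chi\in c\) be the indicator of the
complement of the finite set on which it depends. In any positive
extension, this coordinate vanishes when one argument is \(\chi\) and the
other, if there is one, is \(\one\). By positivity it vanishes whenever one
argument is zero on the finite set. It is therefore determined by finitely
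supported arguments, and these belong to \(c\).
\end{proof}

A \emph{positive system} consists of a finite family of positive operators
\(P_v:c\to c\), a positive symmetric finitary bilinear map \(B\) on
\(\ell^\infty\) with \(B(c,c)\subset c\), and finitely many equations
\emph{that hold on \(c\)}. Each equation is either a polynomial equation in
the \(P_v\), or has the form \(P_uB=P_vB\). A \emph{solution} is a family of
positive extensions of the \(P_v\) to \(\ell^\infty\) that satisfies the same
equations on \(\ell^\infty\). Operators with different indices may agree on
\(c\) and still receive different extensions.

A bounded system need not have any solution, whereas the equations of a
positive system must already hold on \(c\). To pass from one to the other,
we place the unknown operators at infinity, where they vanish on all
convergent arguments.

\begin{lemma}\label{lem:positive}
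To every bounded system one can associate a positive system as follows.
If the bounded system has a solution in contractions, the positive system
has a solution. If the positive system has a solution, the bounded system
has a solution in bounded operators.
\end{lemma}

\begin{proof}
We use the countable index set \(\Omega=(\N\cup\{0\})\times\N\), with
convergence along the cofinite filter. Write \(n\vee m=\max\{n,m\}\), and
define operators on \(\ell^\infty(\Omega)\) by
\[
 (Sy)(n,m)=y(n,m+1),\quad(Ny)(n,m)=y(n+1,m),\quad
 (Zy)(n,m)=y(0,n\vee m).
\]
For each given elementary operator \(T=(t_{nj})\), put \(t_{0j}=0\) and
\begin{equation}\label{eq:thick}
 (T^\pm y)(n,m)=\sum_{j\geq1}t_{nj}^\pm\,y(j,n\vee m)
 +\Bigl(1-\sum_{j\geq1}t_{nj}^\pm\Bigr)y(0,n\vee m).
\end{equation}
Put \(0'=0''=0\), and let \(B\) be the symmetric bilinear map with
\[
 B(y,y)(n,m)=y(n',n\vee m)\,y(n'',n\vee m).
\]
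All these maps are positive and finitary. If \(y\in c(\Omega)\), then
\(y(j,n\vee m)\to\lim y\) as \((n,m)\to\infty\), uniformly in \(j\). Thus
\(S,N,Z,T^\pm\) preserve \(c(\Omega)\), limits and \(\one\), and \(B\) maps
\(c(\Omega)\times c(\Omega)\) into \(c(\Omega)\).

Define an isometry \(J:\ell^\infty\to\ell^\infty(\Omega)\) by
\((Jv)(n,m)=v_n\), where \(v_0=0\). Writing \(\widetilde T=T^+-T^-\), we have
\begin{equation}\label{eq:J}
 J(\ell^\infty)=\{y:Sy=y,\ Zy=0\},\qquad
 \widetilde TJ=JT,\qquad B(Jv,Jv)=J(v\otimes v).
\end{equation}

The operators of the positive system are the restrictions of
\(S,N,Z,T^\pm\) to \(c(\Omega)\), an operator \(\Lambda\), and two operators
\(U^+,U^-\) for each unknown \(U\). On \(c(\Omega)\), the operators
\(\Lambda,U^+,U^-\) are all equal to \(y\mapsto(\lim y)\one\). Abbreviate
\(\widetilde U=U^+-U^-\) and \(\Pi=\Lambda-Z\Lambda\). The equations are
\begin{align}
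 &S\Lambda=\Lambda,\qquad N\Lambda=\Lambda N,\qquad Z\Lambda=\Lambda Z,
 \label{eq:p1}\\
 &S\widetilde U=\widetilde U,\qquad Z\widetilde U=0
 &&\text{for each unknown }U,\label{eq:p2}\\
 &h(\widetilde U,\widetilde T)\,\Pi=0
 &&\text{for each equation }h(U,T)=0,\label{eq:p3}\\
 &U^+B=U^-B
 &&\text{for each condition }U(y\otimes y)=0.\label{eq:p4}
\end{align}
On \(c(\Omega)\), \eqref{eq:p1} holds because \(S,N,Z\) preserve limits and
\(\one\). The others hold because \(\widetilde U=\Pi=0\) there.

\emph{Suppose that the positive system has a solution.}
We keep the same letters for the extensions. By Lemma~\ref{lem:unique},
those of \(S,N,Z,T^\pm\) are the operators defined above. The first equation
in \eqref{eq:p1} gives \((\Lambda y)(n,m)=\lambda_n(y)\), where the
\(\lambda_n\) are functionals with \(\lambda_n(\one)=1\). The other two give
\(\lambda_{n+1}=\lambda_nN\) and \(\lambda_0=\lambda_0Z\). Therefore
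\[
 \lambda_n(Jv)=\lambda_0(ZN^nJv)=\lambda_0(v_n\one)=v_n.
\]
Hence \(\Lambda J=J\) and \(\Pi J=J\). By \eqref{eq:J} and \eqref{eq:p2},
each \(\widetilde U\) maps into \(J(\ell^\infty)\). So
\(\widetilde UJ=JU\) for a bounded operator \(U\) on \(\ell^\infty\). Now
\eqref{eq:p3} and \eqref{eq:p4} give
\[
 J\,h(U,T)=h(\widetilde U,\widetilde T)\,\Pi J=0,\qquad
 JU(v\otimes v)=\widetilde UB(Jv,Jv)=0.
\]
Thus the bounded system has a solution.

\emph{Suppose that contractions \(U\) solve the bounded system.}
Fix a free ultrafilter \(\mathcal U\) on \(\N\). For
\(y\in\ell^\infty(\Omega)\), put
\[
 \bar y_n=\lim_{m\to\mathcal U}y(n,m),\qquad
 (\Lambda y)(n,m)=\bar y_n,\qquad
 Ry=(\bar y_n-\bar y_0)_{n\geq1}.
\]
Then \(\Lambda\) is a positive extension satisfying \eqref{eq:p1}. Also
\(\Pi=JR\), \(RJ=\id\), and \(R\) vanishes on \(c(\Omega)\).

Splitting each coordinate functional into its positive and negative parts,
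write \(U=G^+-G^-\), with \(G^\pm\geq0\) and \(G^\pm\one\leq\one\). Define
\[
 U^\pm y=JG^\pm Ry+\bar y_0\one.
\]
These operators are positive because \(G^\pm\one\leq\one\), and they have
the required restrictions to \(c(\Omega)\). Moreover,
\(\widetilde U=JUR\). This gives \eqref{eq:p2} and \(\widetilde UJ=JU\), so
\[
 h(\widetilde U,\widetilde T)\,\Pi=J\,h(U,T)\,R=0.
\]
Finally, \(RB(y,y)=v\otimes v-w\otimes w\), where \(v=(\bar y_n)_{n\geq1}\)
and \(w=\bar y_0\one\). If \(U\) vanishes on tensor squares, then
\(\widetilde UB(y,y)=0\). Polarization gives \eqref{eq:p4}.
\end{proof}

\subsection{The product}

Fix a positive system. We may assume that \(P_0=\id\) and that every
equation has one of the forms
\[
 \text{(I)}\quad P_uP_v=\sum_w\kappa_wP_w\quad(\kappa_w\geq0),
 \qquad\qquad
 \text{(II)}\quad P_uB=P_vB.
\]
Indeed, the identity has a unique positive extension. Each monomial can be
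named by a new operator, one factor at a time, using equations
\(P_uP_v=P_w\). A polynomial equation then says that two nonnegative linear
combinations are equal. Name their common value on \(c\) by a new operator
\(P_v\), and equate \(P_0P_v\) to each of them. These steps do not affect
solvability. Finally, we include the equation \(P_0P_v=P_v\) for every
\(v\).

Let \(A=A_1\oplus A_2\oplus A_3\), with the coordinatewise order and the
supremum norm, where the summands are as follows.
\begin{itemize}
\item \(A_1=c\oplus\R\alpha\oplus\R\beta\oplus\R\gamma\). We use the letters
\(y,z\) for sequences, and \(\xi,\eta\) for any of the atoms
\(\alpha,\beta,\gamma\).
\item \(A_2\) has two copies \(p_v,q_v\) of \(c\) for each index \(v\), and
two further copies \(s,t\). We write \(p_v(y)\) for the sequence \(y\)
placed in the copy \(p_v\), and likewise for the others. There are also six
copies of \(\R\), spanned by symbols \([\xi\eta]=[\eta\xi]\).
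\item \(A_3\) has one copy of \(c\) for each equation.
\end{itemize}
Since \(c\oplus_\infty\R\) is lattice isometric to \(c\), we may identify
\(A\) with \(c^k\) for some \(k\).

We define a commutative bilinear map \(*\) on \(A\). The only nonzero
products are those from \(A_1\times A_1\) to \(A_2\), and those from
\(A_1\times A_2\) or \(A_2\times A_1\) to \(A_3\). On \(A_1\), put
\begin{equation}\label{eq:inner}
 \begin{aligned}
 \alpha*y&=\sum_vp_v(P_vy)+t(y),&\qquad y*z&=s(B(y,z)),\\
 \beta*y&=\sum_vq_v(P_vy)+t(y),&\xi*\eta&=[\xi\eta],\\
 \gamma*y&=\sum_vp_v(y)+s(y).
 \end{aligned}
\end{equation}
We describe the products of \(A_1\) with \(A_2\) one component of \(A_3\) at
a time. In the component of an equation of type (I), with its own
\(u,v,\kappa_w\), put
\begin{equation}\label{eq:outer1}
 \beta*p_v(y)=P_uy,\qquad\gamma*q_u(y)=y,\qquad
 \alpha*q_w(y)=\kappa_wy\quad\text{for all }w.
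\end{equation}
In the component of an equation of type (II), put
\begin{equation}\label{eq:outer2}
 \begin{gathered}
 \alpha*s(y)=P_uy,\qquad\beta*s(y)=P_vy,\qquad
 \gamma*p_u(y)=\gamma*q_v(y)=y,\\
 z*t(y)=P_uB(y,z).
 \end{gathered}
\end{equation}
All products not listed are zero in that component, except that we finally
set
\[
 y*[\xi\eta]=\tfrac12\bigl(\xi*(\eta*y)+\eta*(\xi*y)\bigr).
\]

\begin{lemma}\label{lem:algebra}
The map \(*\) is a commutative product on \(A\), and all products of four
elements are zero.
\end{lemma}

\begin{proof}
Positivity and the last assertion follow from the definition. A triple
product depends only on the \(A_1\)-components of its factors. Since \(*\)
is commutative, it is enough to show that \(x*(x'*x'')\) is symmetric in
\(x,x',x''\in A_1\). By linearity, each factor may be taken to be an atom or
a sequence. Three atoms give zero, and so do three sequences. The following
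table gives the components of the mixed products.
\[
 \renewcommand{\arraystretch}{1.25}
 \begin{array}{cc|cc|cc}
 \multicolumn{2}{c|}{\text{Pair of triple products}}&
 \multicolumn{2}{c|}{\text{Type (I)}}&
 \multicolumn{2}{c}{\text{Type (II)}}\\ \hline
 \alpha*(\beta*y)&\beta*(\alpha*y)&\sum\kappa_wP_wy&P_uP_vy&0&0\\
 \alpha*(\gamma*y)&\gamma*(\alpha*y)&0&0&P_uy&P_uy\\
 \beta*(\gamma*y)&\gamma*(\beta*y)&P_uy&P_uy&P_vy&P_vy\\
 \alpha*(y*z)&z*(\alpha*y)&0&0&P_uB(y,z)&P_uB(y,z)\\
 \beta*(y*z)&z*(\beta*y)&0&0&P_vB(y,z)&P_uB(y,z)\\
 \gamma*(y*z)&z*(\gamma*y)&0&0&0&0
 \end{array}
\]
The equations of the system hold on \(c\), so the two products in each pair
are equal. The first three rows give
\(\xi*(\eta*y)=\eta*(\xi*y)=y*(\xi*\eta)\) for all atoms \(\xi,\eta\). The
last three, together with the symmetry of \(B\), give
\(\xi*(y*z)=z*(\xi*y)=y*(\xi*z)\).
\end{proof}

\subsection{When an associative extension exists}

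The Dedekind completion of \(A\) is obtained by replacing each copy of
\(c\) by \(\ell^\infty\). An operator \(P_v\) occurs in several places in the
multiplication table, and a positive extension of \(*\) could extend these
occurrences differently. The role of the atom \(\gamma\) is to make the
relevant extensions agree.

\begin{theorem}\label{thm:transfer}
If the positive system has a solution, then \(*\) extends to a commutative
product on \(A^\delta\). If \(*\) extends to any product on \(A^\delta\),
then the positive system has a solution.
\end{theorem}

\begin{proof}
Given a solution, use its operators in the same multiplication table, with
\(\ell^\infty\) in place of \(c\). The proof of Lemma~\ref{lem:algebra}
shows that the result is a commutative product. It extends \(*\).

Conversely, let \(\star\) be a product on \(A^\delta\) extending \(*\). An
element of any summand of \(A^\delta\) is dominated by an element of the same
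summand of \(A\). By positivity, every zero entry of the multiplication
table remains zero for \(\star\). By Lemma~\ref{lem:unique}, the entries
given by \(B\) or by a multiple of the identity are also unchanged. Hence
there are positive extensions \(X_v,X_v'\) of \(P_v\) such that
\[
 \begin{aligned}
 \alpha\star y&=\sum_vp_v(X_vy)+t(y),&\qquad
 \gamma\star y&=\sum_vp_v(y)+s(y),\\
 \beta\star y&=\sum_vq_v(X_v'y)+t(y),&
 y\star z&=s(B(y,z))
 \end{aligned}
\]
for all \(y,z\in\ell^\infty\), and \(X_0=X_0'=\id\). The atoms belong to
\(A\), so they commute with one another. Associativity therefore gives
\begin{equation}\label{eq:commute}
 \xi\star(\eta\star y)=\eta\star(\xi\star y).
\end{equation}

\emph{Equations of type \textup{(I)}.}
In the corresponding component, write \(\beta\star p_v(y)=Gy\). Applying
\eqref{eq:commute} to \(\beta,\gamma\) gives \(G=X_u'\). Applying it to
\(\alpha,\beta\) gives \(GX_v=\sum\kappa_wX_w'\). Thus
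\[
 X_u'X_v=\sum_w\kappa_wX_w'.
\]
For the equation \(P_0P_v=P_v\), this says \(X_v=X_v'\). It follows that the
operators \(X_v\) satisfy every equation of type (I).

\emph{Equations of type \textup{(II)}.}
In the corresponding component, \eqref{eq:commute} for the pairs
\(\alpha,\gamma\) and \(\beta,\gamma\) gives
\[
 \alpha\star s(y)=X_uy,\qquad\beta\star s(y)=X_v'y=X_vy.
\]
Products of the copies \(p_w,q_w\) with a sequence \(z\) are zero. Hence, in
this component,
\[
 X_uB(y,z)=\alpha\star(y\star z)=(\alpha\star y)\star z=t(y)\star z,
\]
and the same calculation with \(\beta\) gives \(X_vB(y,z)=t(y)\star z\).
Therefore \(X_uB=X_vB\), and the \(X_v\) form a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:bounded}, then Lemma~\ref{lem:positive}, and let
\(*_r\) be the product of Lemma~\ref{lem:algebra}. The list of equations does
not depend on \(r\), so neither does \(k\).

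If \(\varphi(r)\) holds, the bounded system has a solution in contractions.
The positive system then has a solution, and Theorem~\ref{thm:transfer}
gives (ii). Clearly (ii) implies (iii). If (iii) holds, the positive system
has a solution. So the bounded system has a bounded solution, and
\(\varphi(r)\) holds.

Let \(T_r\) be the elementary operator that depends on \(r\), and let
\(y\in c(\Omega)\). By \eqref{eq:thick}, each coordinate of \(T_r^\pm y\) is
locally constant in \(r\), and these coordinates tend to \(\lim y\) uniformly
in \(r\). Thus \(r\mapsto T_r^\pm y\) is norm continuous. Each \(P_v\) is a
fixed polynomial in the contractions \(T_r^\pm\) and in operators independent
of \(r\). Hence \(r\mapsto a*_rb\) is norm continuous, and
\(\norm{a*_rb}\leq C\norm a\norm b\) for an integer \(C\geq1\) independent of
\(r\). Dividing the products by \(C\) makes the norm submultiplicative and
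does not affect (ii) or (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CH}\textup{(a)}]
Apply Theorem~\ref{thm:main} to the statement \eqref{eq:CH}, with \(r=0\).
The continuous maps in this statement and all the enumerations above can be
chosen computable. So the product is built from computable rational
matrices and the limit functional. Ultrafilters and the Hahn--Banach
theorem are used only in studying its extensions.
\end{proof}

We can also have a positive identity element of norm one, by passing to the
unitization \(\R\oplus_1A\). An extension for \(A\) can be unitized.
Conversely, an extension for the unitization restricts to \(A^\delta\) by
positivity.

The number four in Theorem~\ref{thm:main} cannot be lowered. A positive
bilinear extension always exists, by applying Kantorovich's extension
theorem \cite[Chapter 1]{AB2006} in each variable. If all triple products in
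\(A\) are zero, positivity makes all triple products in this extension zero,
so it is associative.

\section{Further results}

\subsection{There is no projective criterion}

Let \(\mathcal P_k\) be the set of Banach lattice algebra products on
\(c^k\), with the topology of pointwise norm convergence. Restriction to a
countable dense rational sublattice identifies it with a closed subset of a
countable power of \(c^k\). Thus \(\mathcal P_k\) is a Polish space. Let
\(\mathcal E_k\) be the subset of products that extend.

\begin{corollary}\label{cor:complete}
The set \(\mathcal E_k\) is \(\Sigma^2_1\) for every \(k\). For some \(k\) it
is \(\Sigma^2_1\)-complete: every \(\Sigma^2_1\) subset of \(K\) is its inverse
image under a continuous map \(K\to\mathcal P_k\). For this \(k\), the set
\(\mathcal E_k\) is not projective.
\end{corollary}

\begin{proof}
Code triples of elements of \((\ell^\infty)^k\) by points of \(K\) in a Borel
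way, using the Borel structure of coordinatewise convergence. An extension
is then coded by its graph, a subset of \(K\). Being a function,
bilinearity, positivity, associativity and agreement with the given product
are all expressed by quantifying over reals. This proves the first
assertion.

It is standard that there is a \(\Sigma^2_1\) subset of \(K\times K\) whose
sections are all the \(\Sigma^2_1\) subsets of \(K\). Its first coordinate
codes a formula and the continuous maps in it, and its set quantifier
supplies both \(\mathcal X\) and the satisfaction relation. Apply
Theorem~\ref{thm:main} to this set, and restrict \(r\mapsto *_r\) to each
section. This proves completeness.

Every projective subset of \(K\) is \(\Sigma^2_1\). If \(\mathcal E_k\) were
projective, all these sets would lie in one level of the projective
hierarchy. This is false \cite[Section 37]{Kechris1995}.
\end{proof}

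The same upper bound holds for any separable Banach lattice algebra \(A\).
An element \(x\in A^\delta\) is determined by a dense sequence in
\(\{a\in A:a\leq x\}\), so it can again be coded by a real.

\subsection{A \texorpdfstring{$d$}{d}-algebra example}

In this subsection a \emph{line} is a horizontal or vertical line in
\(\R^2\). Let \(\mathcal S_l\) be the set of all uncountable subsets of a
line \(l\). For \(S\in\mathcal S_l\), write \(l_S=l\). Let \(\mathcal H\) and
\(\mathcal V\) be the unions of the sets \(\mathcal S_l\) over the horizontal
and the vertical lines, respectively. With one extra point \(o\), form the
disjoint union
\[
 \Gamma=\R^2\sqcup\mathcal H\sqcup\mathcal V\sqcup\{o\}.
\]
Let \(D\) be the closed linear span in \(\ell^\infty(\Gamma)\) of the
indicators of the following sets: singletons, countable subsets of
\(\R^2\), lines, the sets \(\mathcal S_l\), and the three sets
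\(\R^2,\mathcal H,\mathcal V\). This family is closed under intersections.
So \(D\) is a closed subalgebra for the pointwise product, and hence a
sublattice. It contains \(\one\) and all finitely supported functions. Thus
it is majorizing and order dense, and \(D^\delta=\ell^\infty(\Gamma)\).

Let \(\mathcal F_H\) and \(\mathcal F_V\) be the filters on \(\mathcal H\) and
\(\mathcal V\) generated by the complements of the sets \(\mathcal S_l\).
Every \(f\in D\) has a limit along each of them. Also, on each line \(l\) it
takes a constant value \(f(l)\) outside a countable set. These facts hold
for the generators and pass to the closed span. Define \(Pf\) and \(Qf\) by
the table
\begin{equation}\label{eq:PQ}
 \renewcommand{\arraystretch}{1.2}
 \begin{array}{c|cccc}
 &w\in\R^2&S\in\mathcal H&S\in\mathcal V&o\\ \hline
 Pf&f(w)&f(S)&f(l_S)&\lim_{\mathcal F_H}f\\
 Qf&f(w)&f(l_S)&f(S)&\lim_{\mathcal F_V}f
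 \end{array}
\end{equation}
and put \(f*g=(Pf)(Qg)\), using the pointwise product on the right. The next
proposition proves Theorem~\ref{thm:CH}(b).

\begin{proposition}\label{prop:d}
With this product, \(D\) is a Banach lattice \(d\)-algebra. If CH holds, its
product does not extend. If CH fails, it extends to a \(d\)-algebra product
on \(D^\delta\).
\end{proposition}

\begin{proof}
The maps \(P,Q\) send each generator to a sum of at most two generators, so
they map \(D\) into \(D\). They preserve \(\one\), pointwise products and
absolute values. The function \(Pf\) agrees with \(f\) on
\(\R^2\cup\mathcal H\) and depends only on that restriction. Hence
\(P^2=P\), and similarly \(Q^2=Q\).

Both \(PQf\) and \(QPf\) equal \(f(w)\) at \(w\in\R^2\), and \(f(l_S)\) at
\(S\in\mathcal H\cup\mathcal V\). At \(o\), they are the limits of
\(f(l_S)\) along \(\mathcal F_H\) and \(\mathcal F_V\), respectively. Both
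limits are \(1\) for the indicator of \(\R^2\) and \(0\) for all other
generators. Thus \(PQ=QP\), and
\[
 (f*g)*h=(Pf)(PQg)(Qh)=f*(g*h).
\]
The \(d\)-algebra identity and submultiplicativity follow from the
definition.

\emph{Suppose that CH holds.}
We use the test from \cite{BenAmor2026} on Sierpi\'nski's set. Let
\(\prec\) be a well-ordering of \(\R\) of type \(\omega_1\). Let
\(u\in\ell^\infty(\Gamma)\) be the indicator of
\(\{(x,y)\in\R^2:y\prec x\}\), and put \(v=\one-u\). Then \(u=1\) on a
cocountable part of each horizontal line, and \(v=1\) on a cocountable part
of each vertical line. The indicators of these parts belong to \(D\).

Suppose that a product \(\star\) extends \(*\). The operators
\(\bar Pf=f\star\one\) and \(\bar Qf=\one\star f\) are positive extensions of
\(P\) and \(Q\), and they commute by associativity. Positivity and
\eqref{eq:PQ} give \(\bar Qu\geq\chi_{\mathcal H}\) and
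\(\bar Pv\geq\chi_{\mathcal V}\). Consequently,
\[
 1=(\bar P\bar Qu)(o)+(\bar Q\bar Pv)(o)
 \geq(P\chi_{\mathcal H})(o)+(Q\chi_{\mathcal V})(o)=2,
\]
which is impossible.

\emph{Suppose that CH fails.}
For each \(S\in\mathcal H\cup\mathcal V\), choose an ultrafilter
\(\mathcal U_S\) on \(\R^2\) that contains \(S\) and no countable set. For a
finite set \(F\) of lines, let \(C_H(F)\) be the closure of
\[
 \{\mathcal U_S:S\in\mathcal H,\ l_S\notin F\}
\]
in the compact space of ultrafilters on \(\R^2\). Define \(C_V(F)\) in the
same way.

We claim that these two closed sets meet. Otherwise a clopen set separates
them. So some \(Y\subset\R^2\) belongs to all ultrafilters in \(C_H(F)\) and
to none in \(C_V(F)\). If \(l\notin F\) is horizontal, then \(l\setminus Y\)
is countable, since otherwise \(S=l\setminus Y\) would give a contradiction.
Likewise, \(l\cap Y\) is countable for each vertical \(l\notin F\). Choose
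\(\aleph_1\) horizontal lines outside \(F\). Together they have at most
\(\aleph_1\) points outside \(Y\). Since \(|\R|>\aleph_1\), some vertical line
outside \(F\) misses all these points. It meets \(Y\) in an uncountable set,
a contradiction.

By compactness, some ultrafilter \(\mathcal W\) lies in
\(C_H(F)\cap C_V(F)\) for every \(F\). There are therefore ultrafilters
\(\mathcal G_H\supset\mathcal F_H\) and
\(\mathcal G_V\supset\mathcal F_V\) along each of which \(\mathcal U_S\)
converges to \(\mathcal W\). Define \(\bar P,\bar Q\) on
\(\ell^\infty(\Gamma)\) by \eqref{eq:PQ}, with
\(\lim_{\mathcal U_S}f\) in place of \(f(l_S)\) and with
\(\mathcal G_H,\mathcal G_V\) in place of \(\mathcal F_H,\mathcal F_V\).
They extend \(P,Q\). As before, they are idempotent, they preserve pointwise
products and absolute values, and \(\bar P\bar Qf=\bar Q\bar Pf\) away from
\(o\). At \(o\), both sides equal \(\lim_{\mathcal W}f\). Thus
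\(f\star g=(\bar Pf)(\bar Qg)\) is the required extension.
\end{proof}

The algebra \(D\) is not separable. We do not know whether the extension
problem for a separable Banach lattice \(d\)-algebra can be independent of
ZFC in the same way.

\subsection{Completing in a larger lattice}

We use the following standard facts \cite[Chapter 1]{AB2006}. If \(X,Y\) are
vector lattices and \(Y\) is Dedekind complete, the order bounded operators
form a Dedekind complete vector lattice \(\mathcal L_b(X,Y)\). In it,
\(T^+x=\sup\{Tz:0\leq z\leq x\}\) for \(x\geq0\), and \(T_i\downarrow0\) if and
only if \(T_ix\downarrow0\) for every \(x\geq0\).

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Put \(A'=\mathcal L_b(A,A^\delta)\) and \(A''=\mathcal L_b(A',A^\delta)\).
For \(a\in A\), define \(\hat a\in A''\) by \(\hat a(T)=Ta\). For \(T\geq0\),
\[
 (\hat a)^+(T)=\sup\{Sa:0\leq S\leq T\}=T(a^+).
\]
The supremum is attained by the operator with
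\(Sb=\sup_nT(b\wedge na^+)\) for \(b\geq0\). So \(a\mapsto\hat a\) is a
lattice homomorphism. It is injective because the inclusion of \(A\) in
\(A^\delta\) belongs to \(A'\). Identify \(A\) with its image, and let
\(\mathcal I\) be the order ideal of \(A''\) that it generates.

Define
\[
 (F*G)(T)=F\bigl(a\mapsto G(b\mapsto T(a*b))\bigr)
 \qquad(F,G\in A'',\ T\in A').
\]
The operators in parentheses are differences of positive operators, so the
formula makes sense. It gives a positive bilinear map that extends the
product of \(A\). Hence \(\mathcal I*\mathcal I\subset\mathcal I\).

If \(G_i\downarrow0\) in \(\mathcal I\), then for positive \(a\in A\) and
\(T\in A'\),
\[
 (a*G_i)(T)=G_i\bigl(b\mapsto T(a*b)\bigr)\downarrow0,\qquad
 (G_i*a)(T)=G_i\bigl(b\mapsto T(b*a)\bigr)\downarrow0.
\]
Now let \(F_i\to F\) and \(G_i\to G\) in order in \(\mathcal I\). Passing to a
tail, choose \(a\in A\) with \(|F_i|,|G|\leq a\). Then
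\[
 |F_i*G_i-F*G|\leq a*|G_i-G|+|F_i-F|*a\longrightarrow0
\]
in order. Thus multiplication, like the linear and lattice operations, is
jointly order continuous on \(\mathcal I\).

Consider the vector sublattices between \(A\) and \(\mathcal I\) that are
closed under \(*\) and satisfy all identities of \(A\). By Zorn's lemma there
is a maximal one, \(\widetilde A\). Finitely many order convergent nets can
be indexed by the product of their index sets. So, by joint order
continuity, the order limits in \(\mathcal I\) of nets from
\(\widetilde A\) form another such sublattice. By maximality, it equals
\(\widetilde A\).

Take a nonempty subset of \(\widetilde A\) that is bounded above. Its finite
suprema increase to its supremum in \(\mathcal I\), which therefore lies in
\(\widetilde A\). Hence \(\widetilde A\) is Dedekind complete, its suprema
agree with those of \(\mathcal I\), and its multiplication is order
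continuous. It is associative because associativity is an identity of
\(A\). It is majorized by \(A\) because it lies in \(\mathcal I\).

Finally, let \(A\) be a Banach lattice algebra, and put
\[
 \norm F=\inf\{\norm a:a\in A,\ |F|\leq a\}\qquad(F\in\widetilde A).
\]
This is a submultiplicative lattice seminorm extending the norm of \(A\). If
\(\norm F=0\), choose \(a_n\geq|F|\) with \(\norm{a_n}\leq2^{-n}\). Every
multiple of \(|F|\) is bounded by \(\sum a_n\in A\), so \(F=0\). If
\(\sum\norm{F_n}<\infty\), choose \(a_n\geq|F_n|\) with
\(\sum\norm{a_n}<\infty\). By Dedekind completeness, \(\sum F_n\) converges
in order to some \(F\in\widetilde A\), and
\[
 \Bigl|F-\sum_{n\leq m}F_n\Bigr|\leq\sum_{n>m}a_n.
\]
The right side tends to zero in norm. Thus \(\widetilde A\) is norm complete.
\end{proof}

In particular, \(\widetilde A\) inherits from \(A\) commutativity, positivity
of squares, an identity element, and the property of being an
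\(f\)-algebra, an almost \(f\)-algebra or a \(d\)-algebra. The examples of
\cite{BenAmor2026,Toumi2026} therefore embed in Dedekind complete Banach
lattice \(d\)-algebras, although their products do not extend to their
Dedekind completions.

\begin{thebibliography}{99}

\bibitem{AB2006}
C.~D. Aliprantis and O.~Burkinshaw, \emph{Positive Operators}, Springer,
Dordrecht, 2006.

\bibitem{Arens1951}
R.~Arens, The adjoint of a bilinear operation, \emph{Proc. Amer. Math.
Soc.} \textbf{2} (1951), 839--848.

\bibitem{BenAmor2026}
M.~A. Ben Amor, A \(d\)-algebra whose product does not extend to its
Dedekind completion, preprint (2026), arXiv:2610.07425.

\bibitem{BH1990}
S.~J. Bernau and C.~B. Huijsmans, Almost \(f\)-algebras and \(d\)-algebras,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{107} (1990), 287--308.

\bibitem{BH1995}
S.~J. Bernau and C.~B. Huijsmans, The order bidual of almost \(f\)-algebras
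and \(d\)-algebras, \emph{Trans. Amer. Math. Soc.} \textbf{347} (1995),
4259--4275.

\bibitem{BvR2000}
G.~Buskes and A.~van Rooij, Almost \(f\)-algebras: structure and the
Dedekind completion, \emph{Positivity} \textbf{4} (2000), 233--243.

\bibitem{DalesWoodin1987}
H.~G. Dales and W.~H. Woodin, \emph{An Introduction to Independence for
Analysts}, Cambridge University Press, Cambridge, 1987.

\bibitem{Huijsmans1991}
C.~B. Huijsmans, Lattice-ordered algebras and \(f\)-algebras: a survey, in
\emph{Positive Operators, Riesz Spaces, and Economics}, Springer, Berlin,
1991, 151--169.

\bibitem{HdP1984}
C.~B. Huijsmans and B.~de Pagter, The order bidual of lattice ordered
algebras, \emph{J. Funct. Anal.} \textbf{59} (1984), 41--64.

\bibitem{Jech2003}
T.~Jech, \emph{Set Theory}, third edition, Springer, Berlin, 2003.

\bibitem{Kechris1995}
A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York,
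1995.

\bibitem{Munoz2026}
D.~Mu\~noz-Lahoz, Wickstead's conjecture on positive projections and
non-representable Banach lattice algebras, preprint (2026),
arXiv:2604.14697.

\bibitem{Sierpinski1934}
W.~Sierpi\'nski, \emph{Hypoth\`ese du continu}, Monografie Matematyczne 4,
Warsaw--Lw\'ow, 1934.

\bibitem{Toumi2013}
M.~A. Toumi, On extensions of orthosymmetric lattice bimorphisms,
\emph{Math. Bohem.} \textbf{138} (2013), 425--437.

\bibitem{Toumi2026}
M.~A. Toumi, Boundary-coupling \(d\)-algebras on \(C([0,1]^2)\) and
non-extendability to the Dedekind completion, preprint (2026),
arXiv:2612.32330.

\bibitem{Wickstead2017}
A.~W. Wickstead, Banach lattice algebras: some questions, but very few
answers, \emph{Positivity} \textbf{21} (2017), 803--815.

\end{thebibliography}

\end{document}
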